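\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\mbf}{\mathbf}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\cj}{\operatorname{cj}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\OR}{\text{ OR }}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}


\begin{document}

\begin{abstract}
Gr\"atzer asked which first-order sentences pass from a lattice to its lattice of ideals. We show that this question has no effective answer: the set of such sentences is as complex as validity in full second-order logic. We characterize the universal ones, and prove that no effective characterization exists once an existential disjunct is allowed. We also show that the ideal lattice and the Dedekind--MacNeille completion of a finitely generated free lattice have the same positive theory, answering a question of Nation and Paolini.
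\end{abstract}

\title[Elementary properties of ideal lattices]{Elementary properties of ideal lattices: Undecidability of Gr\"atzer's preservation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Preservation theorems are among the oldest results of model theory. By the {\L}o\'s--Tarski theorem, the sentences preserved by substructures are, up to equivalence, the universal ones. By Lyndon's theorem, those preserved by homomorphic images are the positive ones. Any theorem of this kind makes the set of preserved sentences recursively enumerable. In lattice theory, a basic construction to which one would like to apply this scheme is the passage from a lattice $\mbf L$ to its ideal lattice $\Id \mbf L$. Call a first-order sentence \emph{preserved} if it holds in $\Id \mbf L$ whenever it holds in $\mbf L$. Gr\"atzer \cite{Gr} asked which sentences are preserved.

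\medskip
Existential sentences are trivially preserved. Baker and Hales \cite{BH} proved that positive universal sentences are preserved, and so is Whitman's condition. Gr\"atzer's question also gave rise to the theory of transferability: for a finite lattice $\mbf K$, the sentence ``there is no sublattice isomorphic to $\mbf K$'' is preserved exactly when $\mbf K$ embeds in a free lattice \cite{GGP,Platt}. See \cite{Wehrung} for partial lattices. Nation and Paolini returned to the question in \cite{NaPaI}, and to our knowledge the general case has remained open. We prove the following.

\begin{thm}\label{main}
\begin{enumerate}[(1)]
\item The set of preserved sentences is many-one equivalent to the set of valid sentences of full second-order logic. Moreover, there is a sentence which is preserved if and only if the Continuum Hypothesis holds.
\item The set of preserved sentences of the form $\alpha \to \beta$, with $\alpha$ and $\beta$ universal, is $\Pi^1_2$-complete. The set of preserved positive $\forall\exists$-sentences is $\Pi^1_2$-hard.
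\item A universal sentence $\varphi$ is preserved if and only if it implies one of the sentences $\varphi^{(k)}$ of Definition~\ref{def_ladder}. The set of preserved universal sentences is $\Sigma^0_1$-complete.
\end{enumerate}
\end{thm}

Thus Gr\"atzer's question cannot be answered by a theorem of the {\L}o\'s--Tarski kind. This remains so for $\forall\exists$-sentences, for $\exists\forall$-sentences, and for positive sentences. Universal sentences have a criterion, but no decision procedure.

\smallskip
For the free lattice $\mbf F_n$ we can say more. It is shown in \cite{NaPaI} that $\Id \mbf F_n$ and the Dedekind--MacNeille completion $\DM \mbf F_n$ are not elementarily equivalent, and it is asked there whether they satisfy the same positive sentences. They do.

\begin{thm}\label{second} Let $3 \leq n < \omega$.
\begin{enumerate}[(1)]
\item The first-order theory of $\Id \mbf F_n$ is many-one equivalent to true second-order arithmetic.
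\item A positive sentence holds in $\Id \mbf F_n$ iff it holds in $\DM \mbf F_n$ iff it holds in every finite $n$-generated lattice. In particular, every positive sentence passes from $\mbf F_n$ to $\Id \mbf F_n$.
\end{enumerate}
\end{thm}

The method comes from \cite{NaPaIII}, where the theory of free lattices is shown to be undecidable. There a finite bipartite poset is placed in a free lattice by a standard embedding $\xi$. It is then recovered, in a first-order way, from the canonical form and the join covers of a single element, and Whitman's embedding moves the construction to $\mbf F_3$. In Sections~\ref{sec_cj} and~\ref{sec_sol} we carry this out for ideals. The poset can now be infinite, and since all joins exist we can also quantify over its subsets. That complete lattices can express set quantifiers is folklore, and adding a disjunct which is never inherited is a routine device. To lower the number of quantifiers, in Section~\ref{sec_covers} we store operations in join covers, from which they can be read by polynomials. It is known that isotone maps become polynomials in a larger lattice \cite{Goldstern}. We need, in addition, that the coefficients be recognizable by non-inclusions alone, and that the construction commute with $\Id$.

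\medskip
The universal sentences used for Theorem~\ref{main}(3) are not Horn, so our argument does not decide the following.

\begin{prob} Is there an algorithm which tells whether a finite conjunction of quasi-identities is preserved?
\end{prob}

\subsection{Notation}

Lattices and tuples are written in boldface. We write $+$ for join and juxtaposition for meet. The formula $s \leq t$ abbreviates $s+t=t$, and implication between sentences is understood modulo the lattice axioms. Ideals are nonempty, and $\dn a$ is the principal ideal of $a$. A lattice is \emph{join complete} if each of its nonempty subsets has a join. Every ideal lattice is join complete, and so has a greatest element.

\section{Preliminaries}

We collect the known results that will be used.

\begin{fact}[Whitman, see {\cite[Chapter~I]{FJN}}]\label{fact_W}
The generators of a free lattice are join prime and meet prime, and free lattices satisfy
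\[ \mathrm{(W)} \qquad t = t_1 \cdots t_r \leq a+b \ \text{ implies } \ t \leq a, \text{ or } t \leq b, \text{ or } t_i \leq a+b \text{ for some } i. \]
Their word problem is solvable, and $\mbf F_3$ has a sublattice isomorphic to $\mbf F_\omega$.
\end{fact}

\begin{fact}\label{fact_BH}
For a lattice term $t$ and ideals $I_1, \dots, I_n$, the ideal $t(I_1, \dots, I_n)$ consists of the elements lying below some $t(a_1, \dots, a_n)$ with $a_i \in I_i$. Positive universal sentences are preserved \cite{BH}.
\end{fact}

\begin{fact}\label{fact_logic}
Consider universal first-order sentences without equality, in languages which may contain function symbols.
\begin{enumerate}[(1)]
\item The set of satisfiable ones is $\Pi^0_1$-complete.
\item The set of those having a model in which a distinguished binary relation $\prec$ is well founded is $\Sigma^1_2$-hard.
\end{enumerate}
\end{fact}

Item (1) is the Church--Turing theorem, after Skolemization. Item (2) is also standard, and we recall why. Every $\Sigma^1_2$ set has the form $\{e : \exists X \subseteq \omega \ (T_e^X \text{ has no infinite branch})\}$, where the trees $T_e^X \subseteq \omega^{<\omega}$ are uniformly recursive in $X$ \cite[Chapter~16]{Rogers}. Take Robinson arithmetic with a predicate $X$, and add two axioms: $2x \prec 2(x+1)$, and $2y+1 \prec 2x+1$ whenever $x,y$ code nodes of $T_e^X$ with $y$ properly extending $x$. If $\prec$ is well founded then the model is standard, because nonzero elements have predecessors. So such a model exists iff $e$ belongs to the given set. Now Skolemize, and replace equality by a congruence.

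\section{Canonical joinands}\label{sec_cj}

We start with a version of canonical joinands that is suited to infinite joins.

\begin{definition}\label{def_cj}
Let $\mbf K$ be a lattice and $u \leq w$ in $\mbf K$. We say that $u$ is \emph{prime below} $w$ if there is $z \leq w$, called a \emph{witness}, such that every $a \leq w$ satisfies exactly one of $u \leq a$ and $a \leq z$. Let $\cj(w)$ be the set of maximal elements among those that are prime below $w$.
\end{definition}

The set $\cj(w)$ is an antichain, and the relation $u \in \cj(w)$ is first-order.

\begin{lm}\label{lm_subsets}
Let $\mbf K$ be join complete and $|\cj(w)| \geq 2$. For every $S \subseteq \cj(w)$ there is $s \in K$ with $S = \{u \in \cj(w) : u \leq s\}$.
\end{lm}

\begin{proof}
If $S$ is empty, take the meet of two distinct members of $\cj(w)$. Otherwise let $s = \sum S$. Suppose that $u \in \cj(w) \setminus S$ has witness $z$. No member of $S$ is above $u$, so all of them are below $z$. Hence $s \leq z$, and $u \nleq s$.
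\end{proof}

\begin{lm}\label{lm_cj}
Let $\mbf F$ be a free lattice and let $Z \subseteq F$ freely generate a sublattice. Let $U$ be an antichain with $|U| \geq 2$, each member of which is a meet of at least two distinct elements of $Z$. If $w$ is the ideal generated by $U$, then in $\Id \mbf F$ we have $\cj(w) = \{\dn u : u \in U\}$.
\end{lm}

\begin{proof}
No $z \in Z$ belongs to $w$. Indeed, $z$ is join prime in the sublattice generated by $Z$, and it is below no member of $U$. Now let $u \in U$ and $u \leq a+b$ with $a,b \in w$. The meetands of $u$ are not below $a+b$, so (W) gives $u \leq a$ or $u \leq b$. Hence $\{a \in w : u \nleq a\}$ is an ideal; it is nonempty since $|U| \geq 2$. This ideal witnesses that $\dn u$ is prime below $w$.

Conversely, let $I$ be prime below $w$, with witness $N$. As $I \subseteq w$, we have $w \not\subseteq N$. So some $u \in U$ is not in $N$, and then $I \subseteq \dn u$. Since $U$ is an antichain, the lemma follows.
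\end{proof}

\section{Second-order logic}\label{sec_sol}

\begin{definition}\label{def_code}
Let $\mbf w = (w,w',v_0,v_1,v_2)$ be a tuple in a lattice $\mbf K$. For $a \in \cj(w)$ and $a' \in \cj(w')$, write $a \,R_i\, a'$ if some $b \in \cj(v_i)$ lies below both. For $a, \tilde a \in \cj(w)$ and $i = 1,2$, write $a \,P_i\, \tilde a$ if $a \,R_i\, a'$ and $\tilde a \,R_0\, a'$ for some $a' \in \cj(w')$. We call $\mbf w$ a \emph{code} when:
\begin{enumerate}[(1)]
\item $|\cj(w)| \geq 2$;
\item $P_1$ and $P_2$ are the graphs of functions $\pi_1, \pi_2 : \cj(w) \to \cj(w)$;
\item $a \mapsto (\pi_1(a), \pi_2(a))$ is a bijection from $\cj(w)$ onto $\cj(w)^2$.
\end{enumerate}
The \emph{size} of the code is $|\cj(w)|$, which is necessarily infinite.
\end{definition}

A second-order sentence is \emph{pure} if it has no non-logical symbols. Its truth in a set depends only on the cardinality of that set.

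\begin{lm}\label{lm_sharp}
From a pure second-order sentence $\chi$ one can compute a first-order sentence $\chi^\sharp$ with the following property. A join complete lattice $\mbf K$ satisfies $\chi^\sharp$ iff $\chi$ is true in $\cj(w)$ for every code $\mbf w$ in $\mbf K$.
\end{lm}

\begin{proof}
Being a code is first-order. Given a code, the pairing function turns quantifiers over relations on $\cj(w)$ into quantifiers over subsets of $\cj(w)$. By Lemma~\ref{lm_subsets}, these become quantifiers over elements $s$ of $\mbf K$, with membership expressed by $u \leq s$. Translate $\chi$ in this way, and quantify universally over codes.
\end{proof}

\begin{lm}\label{lm_code}
If a free lattice $\mbf F$ has a sublattice isomorphic to $\mbf F_\kappa$, with $\kappa$ infinite, then $\Id \mbf F$ has a code of size $\kappa$.
\end{lm}

\begin{proof}
Take a set $A$ of size $\kappa$ and a bijection $(\pi_1,\pi_2) : A \to A^2$, and let $\pi_0$ be the identity. Let $A' = \{a' : a \in A\}$ be a disjoint copy of $A$. Form the bipartite poset $Q$ whose maximal elements are those of $A \cup A'$, and whose minimal elements form three sets $B_i = \{b_{i,a} : a \in A\}$, for $i = 0,1,2$. The element $b_{i,a}$ lies below exactly $a$ and $\pi_i(a)'$.

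Let $\{z_*\} \cup \{z_q : q \in Q\}$ freely generate a sublattice of $\mbf F$, and put
\[ \xi(q) = z_* \prod_{r \geq q} z_r. \]
These meets are finite, and $\xi(q) \leq \xi(r)$ iff $q \leq r$. Let $w, w', v_i$ be the ideals generated by $\xi(A)$, $\xi(A')$, $\xi(B_i)$, respectively. By Lemma~\ref{lm_cj}, we may identify $\cj(w)$, $\cj(w')$, $\cj(v_i)$ with $A$, $A'$, $B_i$. Then $R_i$ is the graph of $a \mapsto \pi_i(a)'$, so $P_i$ is the graph of $\pi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For a first-order $\varphi$, the statement ``if this structure is a lattice satisfying $\varphi$, then its ideals satisfy $\varphi$'' is a second-order sentence. It is valid iff $\varphi$ is preserved. This gives one reduction.

For the other, let $\chi_0$ be a second-order sentence. After quantifying universally over its non-logical symbols, we may assume that it is pure. Let $\chi$ say that $\chi_0$ holds in every nonempty subset of the universe. Then $\chi_0$ is valid iff $\chi$ holds in all infinite sets. Consider
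\[ \varphi : \qquad \chi^\sharp \ \OR\ \forall x \exists y \ (y \nleq x). \]
If $\chi$ holds in all infinite sets, then every ideal lattice satisfies $\chi^\sharp$, so $\varphi$ is preserved. Suppose instead that $\chi$ fails in sets of infinite size $\kappa$. The lattice $\mbf F_\kappa$ has no greatest element, so it satisfies $\varphi$. But $\Id \mbf F_\kappa$ has a greatest element, and it fails $\chi^\sharp$ by Lemmas~\ref{lm_sharp} and~\ref{lm_code}. So $\varphi$ is not preserved.

For the last assertion, take for $\chi_0$ a second-order sentence which is valid iff the Continuum Hypothesis holds \cite{Vaananen}.
\end{proof}

\section{Join covers}\label{sec_covers}

\begin{definition}
Let $\tau$ be a finite set of operation symbols, possibly including constants. A \emph{$\tau$-lattice} $\mbf M$ is a lattice with an isotone operation for each symbol of $\tau$. We make $\Id \mbf M$ a $\tau$-lattice by letting $f(I_1, \dots, I_n)$ be the ideal generated by the elements $f(a_1, \dots, a_n)$ with $a_i \in I_i$. We call $\mbf M$ \emph{narrow} if it has $0$ and $1$, and the join of any three elements is the join of two of them.
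\end{definition}

By Fact~\ref{fact_BH}, if $\mbf M$ is narrow then so is $\Id \mbf M$.

\begin{prop}\label{prop_coding}
From $\tau$ one can compute a conjunction $\delta(\mbf x)$ of formulas of the form $s(\mbf x) \nleq t(\mbf x)$, a lattice term $e(\mbf x)$, and lattice terms $t_f(\mbf x, \mbf y) \leq e(\mbf x)$ for $f \in \tau$, with the following property. For a tuple $\mbf x$ in a lattice $\mbf K$, let $\mbf K[\mbf x]$ be the $\tau$-lattice $\dn e(\mbf x)$ with the operations $t_f(\mbf x, -)$. Then to each narrow $\tau$-lattice $\mbf M$ there corresponds a lattice $\mbf L(\mbf M)$ such that:
\begin{enumerate}[(1)]
\item $\delta$ has a solution in $\mbf L(\mbf M)$, and $\mbf L(\mbf M)[\mbf x] \cong \mbf M$ for every solution $\mbf x$;
\item $\Id \mbf L(\mbf M) \cong \mbf L(\Id \mbf M)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: storing the operations.} Let $m \geq 1$ bound the arities in $\tau$. Let $A = M^{m+1}$, with coordinates $y_0, \dots, y_m$, and let $J$ be the disjoint union of $\{1, \dots, m\}$ and $\tau$. Define closure operators $\gamma_j$ on $A$, for $j \in J$:
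\begin{itemize}
\item for $1 \leq i \leq m$, the map $\gamma_i$ replaces $y_i$ by $y_i + y_0$;
\item for $f \in \tau$ of arity $n$, the map $\gamma_f$ replaces $y_0$ by $y_0 + f(y_1, \dots, y_n)$.
\end{itemize}
Put
\[ L_0 = A \cup \{(a,j) : j \in J,\ a \in A,\ \gamma_j(a) = a\} \cup \{\top\}. \]
Extend the order of $A$ by making $\top$ the greatest element and, for $a \leq b$, putting $a \leq (b,j)$ and $(a,j) \leq (b,j)$ whenever these elements exist. This gives a lattice with sublattice $A$, in which, for $j \ne j'$,
\begin{gather*}
a + (b,j) = (a,j) + (b,j) = (\gamma_j(a+b), j), \qquad (a,j) + (b,j') = \top, \\
a\,(b,j) = (a,j)(b,j') = ab, \qquad (a,j)(b,j) = (ab,j).
\end{gather*}
Let $e_i \in A$ have $1$ in coordinate $i$ and $0$ elsewhere, and let $g_j = (\gamma_j(0), j)$. List all the $e_i$ and $g_j$ as $c_1, \dots, c_s$, and put $N = 2m+3$.

\smallskip\noindent
\emph{Step 2: marking the elements $c_r$.} For $1 \leq r \leq s$, let $G_r$ be a Boolean lattice with $N+r$ atoms, with a chain of $2(s-r)$ further elements placed on top. Attach $G_r$ to $L_0$ by identifying its least element with $c_r$, and call its other elements \emph{new}. Within $L_0$, a new element of $G_r$ is above exactly the elements of $\dn c_r$, and below only $\top$. New elements of different $G_r$ are incomparable. The resulting poset is $\mbf L(\mbf M)$.

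It is a lattice, with $L_0$ and each $G_r$ as sublattices. Indeed, let $x \in G_r$ be new and $y \notin G_r \cup \{\top\}$. Then $x+y = x$ if $y \leq c_r$, and $x+y = \top$ otherwise. Also $xy = c_r y$ if $y \in L_0$, and $xy = c_r c_{r'}$ if $y$ is a new element of $G_{r'}$.

\smallskip\noindent
\emph{Step 3: the formula $\delta$.} Let $\delta_r$, in variables $x_1, \dots, x_{N+r}$ and $z_0, \dots, z_{2(s-r)}$, be the conjunction of the conditions
\[ x_i \nleq \sum_{j \ne i} x_j \qquad\text{and}\qquad z_k \nleq u + z_0 + \dots + z_{k-1}, \quad \text{where } u = \sum_i x_i. \]
Thus the $x_i$ are join independent, and there is a chain of $2(s-r)+1$ strict steps upward from $u$. The atoms of $G_r$, together with its top chain and $\top$, satisfy $\delta_r$. We claim that in every solution the $x_i$ are the atoms of $G_r$, so that $\prod_i x_i = c_r$.

Note that $u \ne \top$. Suppose first that all $x_i$ lie in $L_0$. Then they lie in $A \cup (A \times \{j\})$ for a single $j$. Since $\mbf M$ is narrow, the join of their $A$-components is already the join of at most $2(m+1)$ of these components. Adding one $x_i$ from $A \times \{j\}$, if there is one, we see that $u$ is a join of at most $N$ of the $x_i$. This contradicts independence.

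So some $x_i$ is a new element of some $G_{r'}$. As $u \ne \top$, every other $x_j$ is in $G_{r'}$ or below $c_{r'}$. By independence, all of them are new elements of the Boolean part of $G_{r'}$, and each is above an atom which is below none of the others. Hence $r \leq r'$, and $u$ is above at least $N+r$ atoms. A chain upward from $u$ then has at most $(r'-r) + 2(s-r') + 1$ steps. This number is at least $2(s-r)+1$ only if $r' \leq r$. So $r' = r$, and the claim follows.

Let $\delta$ be the conjunction of the $\delta_r$, in disjoint sets of variables. From now on, $e_i$ and $g_j$ also denote the terms which, by the claim, compute these elements from any solution of $\delta$.

\smallskip\noindent
\emph{Step 4: the terms.} Let $e = e_0$ and, for $f$ of arity $n$,
\[ t_f = e_0 \Big( g_f + \sum_{i=1}^{n} e_i (y_i + g_i) \Big). \]
We have $\dn e_0 = M \times \{0\}^m$. If $y_i = (a_i, 0, \dots, 0)$, then $e_i(y_i + g_i)$ has $a_i$ in coordinate $i$ and $0$ elsewhere. Joining these elements with $g_f$ puts $f(a_1, \dots, a_n)$ in coordinate $0$. So $t_f = (f(a_1, \dots, a_n), 0, \dots, 0)$, which proves (1).

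\smallskip\noindent
\emph{Step 5: the ideals.} An ideal of $\mbf L(\mbf M)$ containing $\top$ or a new element is principal, because each $G_r$ is finite. Any other ideal meets $A$ in an ideal $I = I_0 \times \dots \times I_m$, and there are two cases. Either it equals $I$, or it meets $A \times \{j\}$ for exactly one $j$. In the second case $I$ is closed under $\gamma_j$, and the ideal is
\[ I \cup \{(a,j) : a \in I,\ \gamma_j(a) = a\}. \]
Conversely, this set is an ideal whenever $I$ is closed under $\gamma_j$. Now $I$ is closed under $\gamma_j$ iff $(I_0, \dots, I_m)$ is fixed by the operator $\gamma_j$ of $\Id \mbf M$. So the ideals of $\mbf L(\mbf M)$ correspond bijectively to the elements of $\mbf L(\Id \mbf M)$. The correspondence sends each $\dn c_r$ to $c_r$, and it preserves and reflects the order. This proves (2).
\end{proof}

\begin{notation}\label{not_star}
For a sentence $\theta$ about $\tau$-lattices, let $\theta^*$ be the lattice sentence
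\[ \forall \mbf x \ \big( \delta(\mbf x) \to \mbf K[\mbf x] \models \theta \big). \]
It is written out by replacing each $f$ with $t_f$, and each bound variable $y$ with $e(\mbf x)\,y$. Since $\neg\delta$ is positive, if $\theta$ is universal, positive, or $\forall\exists$, then so is $\theta^*$. By Proposition~\ref{prop_coding}, for narrow $\mbf M$,
\[ \mbf L(\mbf M) \models \theta^* \iff \mbf M \models \theta, \qquad\quad \Id \mbf L(\mbf M) \models \theta^* \iff \Id \mbf M \models \theta. \]
Note also that $\mbf K[\mbf x]$ is join complete whenever $\mbf K$ is.
\end{notation}

\section{Sentences with few quantifiers}

We first treat universal sentences, using approximating sequences of the kind familiar from the study of transferability.

\begin{definition}\label{def_ladder}
Let $\varphi$ be universal. Write $\neg\varphi$ as a finite disjunction of sentences $\exists \mbf y \, \Gamma$, where each $\Gamma$ is a conjunction of literals $s \leq t$ and $u \nleq v$. A \emph{$k$-ladder} for $\Gamma$ is a sequence of tuples $\mbf y_0 \leq \dots \leq \mbf y_k$, ordered coordinatewise, such that:
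\begin{enumerate}[(1)]
\item $s(\mbf y_i) \leq t(\mbf y_{i+1})$ for all $i<k$ and each literal $s \leq t$ of $\Gamma$;
\item $u(\mbf y_0) \nleq v(\mbf y_k)$ for each literal $u \nleq v$ of $\Gamma$.
\end{enumerate}
An \emph{$\omega$-ladder} is an infinite sequence all of whose finite initial segments are ladders. Let $\varphi^{(k)}$ be the universal sentence saying that none of the $\Gamma$ has a $k$-ladder.
\end{definition}

\begin{lm}\label{lm_ladder}
$\Id \mbf L$ fails $\varphi$ iff one of the $\Gamma$ has an $\omega$-ladder in $\mbf L$. Hence $\varphi$ is preserved iff it implies $\varphi^{(k)}$ for some $k$.
\end{lm}

\begin{proof}
We use Fact~\ref{fact_BH}. Let a tuple of ideals $\mbf I$ satisfy $\Gamma$. Since ideals are directed, we can choose $\mbf y_0$ in $\mbf I$ with $u(\mbf y_0) \notin v(\mbf I)$ for all negative literals. Given $\mbf y_i$, we can choose $\mbf y_{i+1} \geq \mbf y_i$ in $\mbf I$ satisfying (1). This yields an $\omega$-ladder. Conversely, the coordinates of an $\omega$-ladder generate ideals satisfying $\Gamma$.

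It follows that $\varphi$ is preserved if it implies some $\varphi^{(k)}$. Suppose that it implies none. Initial segments of ladders are ladders, so a single $\Gamma$ has $k$-ladders in models of $\varphi$ for every $k$. By compactness, $\Gamma$ has an $\omega$-ladder in a model of $\varphi$. Thus $\varphi$ is not preserved.
\end{proof}

\begin{notation}\label{not_pi}
Let $\sigma = \forall \mbf y \, \sigma_0$ be a universal sentence without equality, with $\sigma_0$ in negation normal form, in a finite language containing $\prec$. Let $\tau$ consist of the function symbols of $\sigma$, an operation symbol $r_R$ for each relation symbol $R$, unary symbols $d,h,l,p,q$, and constants $o,k,\iota$. Write $D(y)$ for $d(y) = k$. Write $O(\mbf y)$ for the positive formula saying that $d(y_i) = o$ or $d(y_i) = \iota$ for some $i$. Obtain $\sigma_0^+$ from $\sigma_0$ by replacing each literal $R(\mbf t)$ with $r_R(\mbf t) = k$, and each literal $\neg R(\mbf t)$ with $r_R(\mbf t) = o$.

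Let $\pi$ be the conjunction of the following positive universal sentences:
\begin{enumerate}[(a)]
\item $D(k)$;
\item $\forall \mbf y \ (O(\mbf y) \OR D(f(\mbf y)))$, for each function symbol $f$ of $\sigma$;
\item $\forall \mbf y \ (O(\mbf y) \OR \sigma_0^+(\mbf y))$;
\item $\forall u \forall v \ (O(u,v) \OR r_\prec(v,u) = o \OR h(u) \leq p(h(v)))$.
\end{enumerate}
We also need four further sentences:
\begin{align*}
\nu &: \quad k \ne o \ \&\ k \ne \iota; \\
\varepsilon &: \quad k = o \OR k = \iota \OR \exists u \exists y \ (D(u) \ \&\ h(u) \leq y \leq p(y)); \\
\rho &: \quad \forall y \ (y \leq q(y) \to (y = o \OR y = \iota)); \\
\eta &: \quad \forall y \exists u \ (q(y) = l(u)).
\end{align*}
\end{notation}

\begin{lm}\label{lm_sound}
\begin{enumerate}[(1)]
\item If some $\tau$-lattice satisfies $\pi \,\&\, \nu$, then $\sigma$ has a model.
\item If some join complete $\tau$-lattice satisfies $\pi \,\&\, \neg\varepsilon$, then $\sigma$ has a model in which $\prec$ is well founded.
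\end{enumerate}
\end{lm}

\begin{proof}
Assume $\pi$ and $\nu$. Then $O$ fails on tuples from the set defined by $D$. By (a) and (b), this set is nonempty and closed under the functions of $\sigma$. Interpret $R(\mbf y)$ as $r_R(\mbf y) = k$. Since $k \ne o$, condition (c) makes this a model of $\sigma$.

For (2), note that $\neg\varepsilon$ implies $\nu$. Suppose that $u_{n+1} \prec u_n$ for all $n$ in the model just built, and let $y = \sum_n h(u_n)$. By (d), $h(u_n) \leq p(h(u_{n+1})) \leq p(y)$ for all $n$. So $h(u_0) \leq y \leq p(y)$, and $\varepsilon$ holds, a contradiction.
\end{proof}

\begin{lm}\label{lm_model}
If $\sigma$ has a model in which $\prec$ is well founded, then there is a narrow $\tau$-lattice $\mbf M$ such that
\[ \mbf M \models \pi \,\&\, \nu \,\&\, \rho \,\&\, \eta \qquad\text{and}\qquad \Id \mbf M \models \pi \,\&\, \neg\varepsilon \,\&\, \neg\rho \,\&\, \neg\eta. \]
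\end{lm}

\begin{proof}
Let $S$ be such a model. As $\sigma$ has no equality, we may duplicate elements and assume that $S$ is infinite. Let $\operatorname{rk} : S \to \lambda$ be the ordinal rank function of $\prec$. Form $M$ by adjoining $0$ and $1$ to the disjoint union of three posets:
\begin{itemize}
\item the antichain $S$;
\item a chain $\{a_\mu : \mu \leq \lambda\}$, with $a_\mu < a_{\mu'}$ iff $\mu > \mu'$;
\item a chain $b_1 < b_2 < \cdots$.
\end{itemize}
Any two incomparable elements have join $1$ and meet $0$, so $M$ is a narrow lattice. Let $o = 0$ and $\iota = 1$, and let $k$ be any element of $S$.

Any map $S^n \to M$ extends to an isotone operation on $M$: give it the value $1$ on $(S \cup \{1\})^n \setminus S^n$, and the value $0$ outside $(S \cup \{1\})^n$. Extend in this way the functions of $\sigma$ and the following maps on $S$:
\begin{itemize}
\item $r_R$, with value $k$ where $R$ holds and $0$ where it fails;
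\item $d(u) = k$ and $h(u) = a_{\operatorname{rk}(u)}$;
\item a surjection $l$ from $S$ onto $\{b_1, b_2, \dots\}$.
\end{itemize}
Finally, let $p(1) = a_0$ and $p(a_\mu) = a_{\mu+1}$ for $\mu < \lambda$. Let $q(1) = 1$ and $q(b_{i+1}) = b_i$. Elsewhere $p$ and $q$ take the value $0$. Both maps are isotone.

In $\mbf M$ the formula $D$ defines $S$, and $O(y)$ defines its complement. So (a)--(c) and $\nu$ hold. If $v \prec u$ then $\operatorname{rk}(v) + 1 \leq \operatorname{rk}(u)$, which gives (d). Only $0$ and $1$ satisfy $y \leq q(y)$, and $q$ and $l$ have the same range. So $\rho$ and $\eta$ hold.

The only non-principal ideal of $\mbf M$ is $B = \{0, b_1, b_2, \dots\}$. We have $q(B) = B$, whereas $d$, $l$ and $p$ send $B$ to $0$. Hence $O(B)$ holds, and $\pi$ remains true in $\Id \mbf M$. The sentences $\rho$ and $\eta$ both fail at $y = B$. Finally, only $0$ satisfies $y \leq p(y)$ in $\Id \mbf M$, while $h(u) \ne 0$ for $u \in S$. So $\varepsilon$ fails.
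\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
The criterion is Lemma~\ref{lm_ladder}, and it shows that the set is $\Sigma^0_1$. For hardness, let $\sigma$ be as in Fact~\ref{fact_logic}(1), not mentioning $\prec$. Consider the universal sentence
\[ \varphi_1 = (\pi \,\&\, \nu \,\&\, \rho)^*. \]
If $\sigma$ has no model, then by Lemma~\ref{lm_sound}(1) the sentence $\varphi_1$ is equivalent to $\forall \mbf x \, \neg\delta(\mbf x)$. This is positive and universal, hence preserved. If $\sigma$ has a model, interpret $\prec$ as the empty relation and take $\mbf M$ from Lemma~\ref{lm_model}. By \ref{not_star}, $\varphi_1$ holds in $\mbf L(\mbf M)$ and fails in $\Id \mbf L(\mbf M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $\sigma$ be as in Fact~\ref{fact_logic}(2), and put
\[ \varphi_2 = \big( (\pi \,\&\, \neg\varepsilon)^* \to \rho^* \big), \qquad\qquad \varphi_3 = \big( \pi \,\&\, (\varepsilon \OR \eta) \big)^*. \]
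Then $\varphi_2$ is an implication between universal sentences, and $\varphi_3$ is a positive $\forall\exists$-sentence. If $\sigma$ has a model with $\prec$ well founded, take $\mbf M$ from Lemma~\ref{lm_model}. Both sentences hold in $\mbf L(\mbf M)$ and fail in $\Id \mbf L(\mbf M)$.

Suppose that $\sigma$ has no such model, and let $\mbf K = \Id \mbf L$ for an arbitrary lattice $\mbf L$. By Lemma~\ref{lm_sound}(2), no $\mbf K[\mbf x]$ satisfies $\pi \,\&\, \neg\varepsilon$. If $\delta$ has a solution in $\mbf K$, then the antecedent of $\varphi_2$ fails. If it has none, then $\rho^*$ holds. So $\mbf K \models \varphi_2$ in either case. Next, assume that $\mbf L \models \varphi_3$. Then $\mbf L$ satisfies the positive universal sentence $\pi^*$, and hence so does $\mbf K$. Thus, for each solution $\mbf x$ of $\delta$, the $\tau$-lattice $\mbf K[\mbf x]$ satisfies $\pi$, and therefore $\varepsilon$. So $\mbf K \models \varphi_3$. This proves both hardness assertions.

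It remains to prove the upper bound. Let $\alpha, \beta$ be universal. Since $\mbf L$ embeds in $\Id \mbf L$, the sentence $\alpha \to \beta$ fails to be preserved iff there is $\mbf L$ with
\[ \mbf L \models \beta \qquad\text{and}\qquad \Id \mbf L \models \alpha \,\&\, \neg\beta. \]
Given such an $\mbf L$, let $\mbf L'$ be the sublattice generated by an $\omega$-ladder witnessing the failure of $\beta$. Then $\mbf L' \models \beta$, and $\Id \mbf L' \models \neg\beta$ by Lemma~\ref{lm_ladder}. Also $\Id \mbf L' \models \alpha$, because taking downward closures embeds $\Id \mbf L'$ in $\Id \mbf L$. So $\mbf L$ can be taken countable, and the displayed condition is then $\Sigma^1_2$.
\end{proof}

\section{Free lattices revisited}

Fix $3 \leq n < \omega$, and let $X$ be the set of generators of $\mbf F_n$.

\begin{proof}[Proof of Theorem~\ref{second}(1)]
By Fact~\ref{fact_W} and Lemma~\ref{lm_code}, $\Id \mbf F_n$ has a code. Suppose that an ideal $I$ is prime below $w$, with witness $N$. Then there is $a \in I \setminus N$, and Definition~\ref{def_cj} applied to $\dn a$ gives $I = \dn a$. So all codes in $\Id \mbf F_n$ have size $\aleph_0$. Therefore $\chi^\sharp$ holds in $\Id \mbf F_n$ iff $\chi$ holds in a countably infinite set. Second-order arithmetic reduces to the latter problem, by quantifying over the operations and using Dedekind's axioms. Conversely, the word problem of $\mbf F_n$ is solvable, so $\Id \mbf F_n$ is interpretable in second-order arithmetic.
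\end{proof}

For the second item we recall the lower approximations of J\'onsson and McKenzie \cite[Chapter~II]{FJN}. Let $H_0 = X$, and let $H_{k+1}$ be the set of joins of meets of elements of $H_k$. For $k \geq 1$ the set $H_k$ is finite, contains $0$, and is closed under joins. So it is a lattice $\mbf H_k$ in the order of $\mbf F_n$.

Let $\beta_k(a)$ be the greatest element of $H_k$ below $a$. Clearly $\beta_k : \mbf F_n \to \mbf H_k$ is onto and preserves meets. It also preserves joins. Indeed, by (W) and induction on $k$, every $t \in H_k$ below $a+b$ is below a join of elements of $H_k$ each of which is below $a$ or below $b$. Thus $\mbf H_k$ is a finite $n$-generated lattice, and $\beta_k$ restricts to a homomorphism of $\mbf H_{k+1}$ onto $\mbf H_k$.

\begin{lm}\label{lm_limit}
A positive sentence which holds in every $\mbf H_k$ holds in $\Id \mbf F_n$.
\end{lm}

\begin{proof}
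The map $I \mapsto (\max(I \cap H_k))_k$ is an order isomorphism from $\Id \mbf F_n$ onto the inverse limit of the $\mbf H_k$. Its inverse sends a compatible sequence to the ideal that it generates.

Now use the usual argument for profinite structures. We show by induction that a positive formula holds of a tuple in the limit iff it holds of its image in every $\mbf H_k$. One direction holds because the projections are onto. In the other direction, only two cases need comment. For a disjunction, one disjunct holds for infinitely many $k$, and so for all $k$. For an existential quantifier, the sets of witnesses form an inverse system of nonempty finite sets, and K\"onig's lemma applies.
\end{proof}

Regard $\DM \mbf F_n$ as the lattice of \emph{closed} ideals, that is, intersections of principal ideals. It is proved in \cite{NaPaI} that $\DM \mbf F_n$ is a retract of $\Id \mbf F_n$. We need the embedding in the following explicit form, so we include the argument.

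\begin{lm}\label{lm_closed}
The closed ideals form a sublattice of $\Id \mbf F_n$.
\end{lm}

\begin{proof}
Only joins need checking. Let $I, J$ be closed, with filters of upper bounds $I^u, J^u$. Suppose that $t \leq a+b$ for all $a \in I^u$ and $b \in J^u$. We show that $t \in I+J$, by induction on a term for $t$. The case of a join is immediate.

Let $t$ be a generator or a meet $t_1 \cdots t_r$, and suppose that $t \notin I+J$. In the second case, by induction, no $t_i$ is below all the joins $a+b$. As $I$ and $J$ are closed and $I^u, J^u$ are filters, we can choose $a \in I^u$ and $b \in J^u$ with $t \nleq a$, $t \nleq b$, and $t_i \nleq a+b$ for all $i$. This contradicts join primeness or (W).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(2)]
Let $\varphi$ be positive. If $\varphi$ holds in all finite $n$-generated lattices, then it holds in $\Id \mbf F_n$ by Lemma~\ref{lm_limit}. If it holds in $\Id \mbf F_n$, then it holds in the retract $\DM \mbf F_n$.

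Finally, assume that $\varphi$ holds in $\DM \mbf F_n$, and let $f$ be a homomorphism of $\mbf F_n$ onto a finite lattice $\mbf K$. By Fact~\ref{fact_BH}, the map $I \mapsto \max f(I)$ is a homomorphism from $\Id \mbf F_n$ to $\mbf K$. By Lemma~\ref{lm_closed}, it restricts to a homomorphism on $\DM \mbf F_n$. The restriction is onto, since principal ideals are closed. Hence $\mbf K \models \varphi$.

The last assertion follows because a positive sentence true in $\mbf F_n$ is true in all its homomorphic images.
\end{proof}

\begin{thebibliography}{11}

\bibitem{BH}
K. A. Baker and A. W. Hales.
\newblock {\em From a lattice to its ideal lattice}.
\newblock Algebra Universalis {\bf 4} (1974), 250--258.

\bibitem{FJN}
R. Freese, J. Je\v{z}ek, and J. B. Nation.
\newblock {\em Free lattices}.
\newblock American Mathematical Society, 1995.

\bibitem{GGP}
H. S. Gaskill, G. Gr\"atzer, and C. R. Platt.
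\newblock {\em Sharply transferable lattices}.
\newblock Canad. J. Math. {\bf 27} (1975), 1246--1262.

\bibitem{Goldstern}
M. Goldstern.
\newblock {\em Interpolation of monotone functions in lattices}.
\newblock Algebra Universalis {\bf 36} (1996), 108--121.

\bibitem{Gr}
G. Gr\"atzer.
\newblock {\em Universal algebra}.
\newblock In: Trends in Lattice Theory, Van Nostrand Reinhold, 1970, 173--210.

\bibitem{NaPaI}
J. B. Nation and G. Paolini.
\newblock {\em Elementary properties of free lattices}.
\newblock Forum Math. {\bf 37} (2025), no. 2, 581--592.

\bibitem{NaPaIII}
J. B. Nation and G. Paolini.
\newblock {\em Elementary properties of free lattices III: Undecidability of the full theory}.
\newblock Preprint, arXiv, November 2025.

\bibitem{Platt}
C. R. Platt.
\newblock {\em Finite transferable lattices are sharply transferable}.
\newblock Proc. Amer. Math. Soc. {\bf 81} (1981), 355--358.

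\bibitem{Rogers}
H. Rogers, Jr.
\newblock {\em Theory of recursive functions and effective computability}.
\newblock McGraw-Hill, 1967.

\bibitem{Vaananen}
J. V\"a\"an\"anen.
\newblock {\em Second-order logic and foundations of mathematics}.
\newblock Bull. Symbolic Logic {\bf 7} (2001), 504--520.

\bibitem{Wehrung}
F. Wehrung.
\newblock {\em Relative projectivity and transferability for partial lattices}.
\newblock Order {\bf 35} (2018), 111--132.

\end{thebibliography}
\end{document}
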